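\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newdefinition{defn}{Definition}[section]
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Po}{\mathcal P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\MST}{MST}

\begin{document}

\begin{frontmatter}

\title{Sharp asymptotics and Gaussian fluctuations for the greedy spanner of random points}
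\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic size and weight of the greedy $(1+\eps)$-spanner of $n$ random
points in a convex body in $\R^d$, where $\eps$ is either fixed or tends to zero with $n$.
In the whole range $n^{-2/(d-1)} \ll \eps \ll 1$, the number of edges is asymptotic to a
constant multiple of $n \eps^{-(d-1)/2}$ and the weight to a constant multiple of
$n^{(d-1)/d} \eps^{-(d^2-1)/(2d)}$. Both powers of $\eps$ are the square roots of their
worst-case counterparts. On random input, the greedy algorithm turns out to approximate the
sparsest and the lightest spanner within a factor that stays bounded as $\eps \to 0$, which is
known to be false for general input. For fixed $\eps$, we prove a central limit theorem with
rate $n^{-1/2}$ and, for Poisson input, moderate deviation estimates. The proofs combine a sharp
bound on edge probabilities, stabilization and an anisotropic scaling limit.
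\end{abstract}

\end{frontmatter}

\section{Introduction, main results}

\subsection{Introduction}

A $t$-spanner of a finite set in $\R^d$ is a graph on that set in which any two points are
joined by a path at most $t$ times as long as their distance. Spanners with few edges and small
total length, or \emph{weight}, are a basic tool of computational geometry, see \cite{NS}. The
standard construction is the greedy algorithm of \cite{ADDJS}. It runs through all pairs in the
order of increasing length and turns a pair into an edge unless the edges chosen so far already
provide a short enough path.

The worst case is well understood. For $t = 1+\eps$, the greedy spanner of $n$ points has
$O(n\eps^{-(d-1)})$ edges, and its weight exceeds that of the minimal spanning tree by a factor
$O(\eps^{-d}\log(1/\eps))$. Up to the logarithm, there are point sets on which no spanner does
better, see \cite{LS}. For $n$ points in the unit cube, the largest possible weight of the
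lightest spanner is of order $n^{(d-1)/d}\eps^{-(d^2-1)/d}$, see \cite{To}. On a given input,
however, the greedy spanner can be far from optimal. In \cite{LSTTZ}, planar sets are constructed
on which it loses a factor of order $\eps^{-1/2}$ in the number of edges, and others on which it
loses a factor of order $\eps^{-1}$ in weight.

Experiments on random instances \cite{FG,SZ} suggest that the algorithm typically does much
better. The probabilistic results known to us \cite{Ch,ABBB} are upper bounds in which $t$ is
treated as a constant. They leave open what the asymptotic size and weight are, how these depend
on $\eps$, and how they compare with the optimum. The trade-off between stretch and length for
Poisson points has been studied in \cite{AL} for networks with additional junctions, and a law of
large numbers for a related algorithm, greedy matching, was proved in \cite{ADS}.

In this paper, we answer the three questions above in every dimension $d \ge 2$. We prove a law
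of large numbers for the size and the weight, in which $\eps$ may vary with $n$ over the entire
range where a spanner with $o(n^2)$ edges is to be expected. It shows that the greedy spanner
exceeds the set of edges that \emph{every} spanner must contain by a bounded factor only. For
fixed $t$, we also describe the fluctuations.

There are two obstacles. First, the algorithm may insert an edge of any length, because joining
two paths of stretch $t$ at an angle gives stretch larger than $t$. It was observed in \cite{ABBB}
that a suitably placed mandatory edge pays for such a detour. We use long rows of mandatory edges,
and many rows in parallel, to obtain a bound on edge probabilities which has the right order in
the exponent, uniformly in $\eps$. Second, the decision on a pair depends recursively on decisions
on shorter pairs. We control the recursion by a variant of the descending chain argument of
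\cite{HM,DL}. This shows that the greedy spanner is stabilizing in the sense of \cite{PY,Pe}.
It also allows us to pass to the limit $\eps \to 0$, in which the excess length of a path is
replaced by a quadratic action.

We do not find the limiting constants in closed form, and our results on fluctuations are
restricted to fixed $t$. We do not expect the range of moderate deviations obtained here to be
optimal.

\subsection{Terminology and notation}

Fix $d \ge 2$ and $\alpha \in [0,d)$. We write $|x|$ for the Euclidean norm, $B_r(x)$ for the
closed ball of radius $r$ around $x$, $\omega_d$ for the volume of the unit ball and $\#A$ for
the cardinality of $A$. The length of a pair $f = \{x,y\}$ is $|f| := |x-y|$.

Let $\Omega \subset \R^d$ be a compact convex set with non-empty interior. Let $\ka$ be a
probability density which vanishes outside $\Omega$ and is continuous and positive on $\Omega$.
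By $\X_m$ we denote a set of $m$ independent points with density $\ka$, by $\Po_n$ a Poisson
process with intensity $n\ka$, and by $\Ho_\tau$ a Poisson process on $\R^d$ with constant
intensity $\tau$. A statement about $\Z_n$ is meant to hold both for $\Z_n = \X_n$ and for
$\Z_n = \Po_n$.

We always have $t = 1+\eps$ with $0 < \eps \le \eps_0$, where $\eps_0 < \infty$ is arbitrary but
fixed. The letters $c$ and $C$, with or without indices, denote positive constants depending only
on $d$, $\alpha$, $\Omega$, $\ka$ and $\eps_0$. Where $t$ is declared fixed, they may depend on $t$
as well. The typical length of an edge will be
\begin{equation}\label{eq:ell}
 \ell = \ell(n,\eps) := \bigl( n \, \eps^{(d-1)/2} \bigr)^{-1/d} .
\end{equation}

\begin{defn}
The \emph{greedy spanner} $G_t(\X)$ of a finite set $\X \subset \R^d$ is defined by induction on
the length of a pair. The pair $\{x,y\}$ is an edge, or is \emph{accepted}, if and only if there is
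no path from $x$ to $y$ of length at most $t|x-y|$ which consists of edges strictly shorter than
$|x-y|$.
\end{defn}

If all distances are distinct, this is the output of the greedy algorithm. In any case, any two
points $x, y \in \X$ are joined in $G_t(\X)$ by a path of length at most $t|x-y|$ with no edge
longer than $|x-y|$. Every path from $x$ to $y$ of length at most $t|x-y|$ lies in the ellipsoid
$$
 E(x,y) := \{ z : |x-z| + |z-y| \le t|x-y| \} .
$$
Its diameter is $t|x-y|$, and each of its points can be written as
\begin{equation}\label{eq:shape}
 \frac{x+y}{2} + \theta (y-x) + b , \qquad |\theta| \le \frac t2 , \quad
 |b| \le \frac{\sqrt{\eps(2+\eps)}}{2} \, |x-y| .
\end{equation}
Moreover,
\begin{equation}\label{eq:vol}
 n \vol E(x,y) = \nu(\eps) \Bigl( \frac{|x-y|}{\ell} \Bigr)^d , \qquad
 \nu(\eps) := 2^{-d} \omega_d (1+\eps)(2+\eps)^{(d-1)/2} .
\end{equation}

\begin{defn}
A pair $\{x,y\} \subseteq \X$ is \emph{mandatory} if $\X \cap E(x,y) = \{x,y\}$.
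\end{defn}

A mandatory pair is an edge of every $t$-spanner of $\X$. Our main object is
$$
 L_\alpha(\X) := \sum_{f \in G_t(\X)} |f|^\alpha ,
$$
so that $L_0$ is the number of edges and $L_1$ is the weight. Let $M_\alpha(\X)$ be the same sum
over the mandatory pairs, and let $\Opt_\alpha(\X)$ be its minimum over all $t$-spanners of $\X$.
The dependence on $t$ is suppressed. Clearly,
\begin{equation}\label{eq:sandwich}
 M_\alpha(\X) \le \Opt_\alpha(\X) \le L_\alpha(\X) .
\end{equation}

Finally, we need a form of stabilization which tolerates a few additional points. A \emph{score}
is a measurable, translation invariant function $\xi(x,\X)$ of a finite set $\X$ and a point
$x \in \X$. If $x \notin \X$, then $\xi(x,\X)$ means $\xi(x,\X \cup \{x\})$, and likewise for other
functions of $(x,\X)$. Put
$$
 \xi_n(x,\X) := \xi(n^{1/d}x, n^{1/d}\X) , \qquad H_n(\X) := \sum_{x \in \X} \xi_n(x,\X) .
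$$

\begin{defn}
A locally finite set $\Y$ is a \emph{variant} of $\X$ in a ball $B$ if $\Y \cap B$ is obtained
from $\X \cap B$ by adding at most seven points. A measurable function $R = R(x,\X)$ is a
\emph{radius of stabilization} for $\xi_n$ inside $\Omega$ if
$\xi_n(x,\Y) = \xi_n(x,\Y \cap B_R(x))$ for every finite $\Y \subset \Omega$ which is a variant of
$\X \cup \{x\}$ in $B_R(x)$.
\end{defn}

\subsection{Known results}\label{ssc:known}

We shall use three general theorems on sums of scores. We state them under one common assumption,
which is stronger than what each of them requires.

\medskip\noindent
\textbf{Assumption} $\mathrm S(\beta,\beta')$. There are radii of stabilization $R_n$ for $\xi_n$
inside $\Omega$, such that
$$
 \P\bigl( n^{1/d} R_n(x,\Z) > s \bigr) \le C \exp(-c s^{1/\beta}) , \qquad
 \P\bigl( |\xi_n(x,\Z \cup A)| > s \bigr) \le C \exp(-c s^{1/\beta'})
$$
for all $n \ge 16$, $s \ge 0$, $x \in \Omega$ and $A \subset \Omega$ with $\#A \le 7$. Here $\Z$ is
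either $\Po_n$ or $\X_m$ with $n-8 \le m \le n$. In addition, for each $\tau > 0$, the same holds
with $n = 1$, $\Omega = \R^d$ and $\Z = \Ho_\tau$, with a translation invariant radius and with
constants depending on $\tau$.

\medskip
Under this assumption, $\xi(x,\Ho_\tau \cup A)$ is almost surely defined as the eventual value of
$\xi(x,(\Ho_\tau \cup A) \cap B_r(x))$ as $r \to \infty$. Denote by $\Phi$ the standard normal
distribution function, and for a random variable $W$, put $W^* := (W - \E W)/\sqrt{\Var W}$.
Assumption $\mathrm S(\beta,\beta')$ has the following consequences.
\begin{itemize}
\item If $\liminf_n n^{-1} \Var H_n(\Z_n) > 0$, then, by \cite{LSY}, for all large $n$,
\begin{equation}\label{eq:BE}
 \sup_{y \in \R} \bigl| \P\bigl( H_n(\Z_n)^* \le y \bigr) - \Phi(y) \bigr| \le C n^{-1/2} .
\end{equation}
\item By Theorem~2.1 of \cite{Pe},
\begin{equation}\label{eq:Var}
 \lim_{n \to \infty} n^{-1} \Var H_n(\Po_n) = \int_\Omega V(\ka(x)) \, \ka(x) \, dx ,
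\end{equation}
where
$$
 V(\tau) := \E \, \xi(0,\Ho_\tau)^2 + \tau \int_{\R^d} \Bigl(
  \E\bigl[ \xi(0,\Ho_\tau \cup \{z\}) \, \xi(z,\Ho_\tau \cup \{0\}) \bigr]
  - \bigl[ \E \, \xi(0,\Ho_\tau) \bigr]^2 \Bigr) dz .
$$
\item Suppose that the limit in \eqref{eq:Var} is positive and let $\gamma := 1 + \beta' + \beta d$.
The cumulant bounds of \cite{ERS} then give, for all large $n$ and $0 \le y \le c \, n^{1/(2+4\gamma)}$,
\begin{equation}\label{eq:Cramer}
 \left| \log \frac{\P\bigl( \pm H_n(\Po_n)^* \ge y \bigr)}{1 - \Phi(y)} \right|
 \le C \, \frac{1 + y^3}{n^{1/(2+4\gamma)}} .
\end{equation}
\end{itemize}
The hypotheses in \cite{ERS} are that the $k$-th moments of the rescaled radius and of the score are
at most $C^k (k!)^\beta$ and $C^k (k!)^{\beta'}$. These follow by integrating the tail bounds.

\subsection{Estimates on edge probabilities}

Our first result is uniform in the stretch.

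\begin{theo}\label{th:edge}
For all $n \ge 2$, all $0 < \eps \le \eps_0$ and all distinct $x, y \in \Omega$,
$$
 \P\bigl( \{x,y\} \in G_t(\Z_n \cup \{x,y\}) \bigr) \le C \exp\bigl( -c \, (|x-y|/\ell)^d \bigr) .
$$
\end{theo}

\begin{rem}
The exponent has the right order. By \eqref{eq:vol}, the pair $\{x,y\}$ is mandatory in
$\Po_n \cup \{x,y\}$ with probability at least $\exp(-C (|x-y|/\ell)^d)$.
\end{rem}

\begin{theo}\label{th:order}
For all $n \ge 2$ and all $0 < \eps \le \eps_0$,
$$
 c \, n^2 \min\{\ell,1\}^{d+\alpha} \le \E M_\alpha(\Z_n) \le \E \Opt_\alpha(\Z_n)
 \le \E L_\alpha(\Z_n) \le C n^2 \min\{\ell,1\}^{d+\alpha} .
$$
\end{theo}

In particular, the expected number of edges of the sparsest spanner is $o(n^2)$ if and only if
$\ell \to 0$, that is, if and only if $\eps \, n^{2/(d-1)} \to \infty$.

\subsection{Laws of large numbers}\label{ssc:LLN}

To describe the limiting constants, we magnify the neighborhood of a pair by $1/\ell$ along the
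pair and by $1/(\ell\sqrt\eps)$ across it. Write points as $p = (s,h) \in \R \times \R^{d-1}$, and
for $\eps \ge 0$, put $\|p\|_\eps := (s^2 + \eps|h|^2)^{1/2}$. For $\eps > 0$, define the \emph{excess}
of a path $p_0, \ldots, p_k$ by
$$
 \exc_\eps(p_0,\ldots,p_k) := \frac1\eps \Bigl( \sum_{i=1}^k \|p_i - p_{i-1}\|_\eps - \|p_k - p_0\|_\eps \Bigr) .
$$
If the coordinates $s_i$ are distinct, this has a limit $\exc_0$ as $\eps \to 0$. The limit is
$+\infty$ unless $s_0, \ldots, s_k$ is monotone, in which case
$$
 \exc_0(p_0,\ldots,p_k) = \sum_{i=1}^k \frac{|h_i - h_{i-1}|^2}{2|s_i - s_{i-1}|}
  - \frac{|h_k - h_0|^2}{2|s_k - s_0|} .
$$

\begin{defn}
Let $\eps \ge 0$. A path is \emph{$\eps$-admissible} if
$\exc_\eps(p_0,\ldots,p_k) \le \|p_k - p_0\|_\eps$. The \emph{$\eps$-greedy rule} accepts a pair
unless its points are joined by an $\eps$-admissible path of accepted pairs, all strictly shorter
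than that pair with respect to $\|\cdot\|_\eps$.
\end{defn}

For $\eps > 0$, this is the greedy $(1+\eps)$-spanner for the Euclidean norm $\|\cdot\|_\eps$.
For $\eps = 0$, it is a new rule. Lemma~\ref{le:limit} below shows that in both cases, the recursion
which decides the pair $f_a := \{0,(a,0)\}$ in the infinite set $\Ho_1 \cup f_a$ almost surely
terminates. Let $\pi_\eps(a)$ be the probability that $f_a$ is accepted, and put
\begin{equation}\label{eq:g}
 g_\alpha(\eps) := \frac{d\,\omega_d}{2} \int_0^\infty a^{d+\alpha-1} \pi_\eps(a) \, da , \qquad
 \underline g_\alpha(\eps) := \frac{\omega_d}{2} \, \Gamma\Bigl( 1 + \frac\alpha d \Bigr) \nu(\eps)^{-1-\alpha/d} .
\end{equation}

\begin{theo}\label{th:LLN}
The function $g_\alpha$ is finite and continuous on $[0,\infty)$, and $g_\alpha \ge \underline g_\alpha > 0$.
Suppose that $\eps_n > 0$, $\eps_n \to \eps \in [0,\infty)$ and $\ell_n := \ell(n,\eps_n) \to 0$. Then, for
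the stretch $t = 1 + \eps_n$,
$$
 \frac{L_\alpha(\Z_n)}{n^2 \ell_n^{d+\alpha}} \xrightarrow{L^2} g_\alpha(\eps) \int_\Omega \ka^{1-\alpha/d} ,
 \qquad
 \frac{M_\alpha(\Z_n)}{n^2 \ell_n^{d+\alpha}} \xrightarrow{L^2} \underline g_\alpha(\eps) \int_\Omega \ka^{1-\alpha/d} .
$$
\end{theo}

\subsection{Normal approximation and moderate deviations}

\begin{theo}\label{th:CLT}
Fix $t > 1$. For all large $n$, we have $\Var L_\alpha(\Z_n) \ge c \, n^{1-2\alpha/d}$ and
$$
 \sup_{y \in \R} \bigl| \P\bigl( L_\alpha(\Z_n)^* \le y \bigr) - \Phi(y) \bigr| \le C n^{-1/2} .
$$
\end{theo}

\begin{theo}\label{th:MD}
Fix $t > 1$ and let $\gamma := 2d + 3 + \alpha/d$. There is $\sigma^2 \in (0,\infty)$, depending only on
$d$, $\alpha$ and $t$, such that
$$
 \lim_{n \to \infty} n^{2\alpha/d-1} \Var L_\alpha(\Po_n) = \sigma^2 \int_\Omega \ka^{1-2\alpha/d} .
$$
Moreover, for all large $n$ and $0 \le y \le c \, n^{1/(2+4\gamma)}$,
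$$
 \left| \log \frac{\P\bigl( \pm L_\alpha(\Po_n)^* \ge y \bigr)}{1 - \Phi(y)} \right|
 \le C \, \frac{1 + y^3}{n^{1/(2+4\gamma)}} .
$$
\end{theo}

\begin{rem}
In particular, $y_n^{-2} \log \P( \pm L_\alpha(\Po_n)^* \ge y_n ) \to -1/2$ whenever $y_n \to \infty$
and $y_n = o(n^{1/(2+4\gamma)})$.
\end{rem}

\section{Applications}

Throughout this section, $t = 1 + \eps_n$, where $\eps_n \to \eps \in [0,\infty)$ and $\ell_n \to 0$.

\subsection{Sparsity and lightness}

The quality of a spanner is usually measured by its \emph{sparsity}, the number of edges per
point, and its \emph{lightness}, the ratio of its weight to the weight $\MST$ of the minimal
spanning tree. By \cite{St}, $n^{-(d-1)/d} \MST(\X_n)$ converges almost surely to
$\beta_{\MST} \int_\Omega \ka^{1-1/d}$, where $\beta_{\MST} > 0$ depends only on $d$. Taking $\alpha = 0$
and $\alpha = 1$ in Theorem~\ref{th:LLN} and inserting \eqref{eq:ell}, we obtain the following result.

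\begin{coro}
In probability,
$$
 \eps_n^{(d-1)/2} \, \frac{L_0(\X_n)}{n} \to g_0(\eps) , \qquad
 \eps_n^{(d^2-1)/(2d)} \, \frac{L_1(\X_n)}{\MST(\X_n)} \to \frac{g_1(\eps)}{\beta_{\MST}} .
$$
\end{coro}

Neither limit depends on $\Omega$ or $\ka$. In the plane, the sparsity is of order $\eps_n^{-1/2}$ and
the lightness is of order $\eps_n^{-3/4}$, whereas the worst-case lower bounds of \cite{LS} are
$\eps_n^{-1}$ and $\eps_n^{-2}$.

\subsection{The approximation ratio}

Theorem~\ref{th:order} gives $\E L_\alpha(\Z_n) \le C \, \E \Opt_\alpha(\Z_n)$ for all $n$ and all
stretches up to $1 + \eps_0$. Asymptotically, the bound holds with high probability and with a
constant which does not depend on the distribution of the points.

\begin{coro}
For every $\delta > 0$,
$$
 \P\left( \frac{L_\alpha(\Z_n)}{\Opt_\alpha(\Z_n)} \le \frac{g_\alpha(\eps)}{\underline g_\alpha(\eps)} + \delta \right) \to 1 .
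$$
The ratio $g_\alpha/\underline g_\alpha$ is bounded on $[0,\eps_0]$ by a constant depending only on $d$,
$\alpha$ and $\eps_0$.
\end{coro}

\begin{proof}
Combine \eqref{eq:sandwich} with Theorem~\ref{th:LLN}. The ratio is continuous on $[0,\eps_0]$.
\end{proof}

Thus the polynomial losses found in \cite{LSTTZ} do not occur on random input, and one graph is
within a bounded factor of the optimum for size and for weight simultaneously.

\subsection{The longest edge}

For fixed $t$ and uniform points in the unit square, it follows from \cite{ABBB} that with high
probability no greedy edge is longer than a multiple of $n^{-1/2} \log n$. We can now give the
exact order.

\begin{coro}
Suppose that $\ell_n^d \log n \to 0$. With probability tending to one, the length of the longest edge
of $G_t(\Z_n)$ lies between $c \, \ell_n (\log n)^{1/d}$ and $C \ell_n (\log n)^{1/d}$. The lower bound
holds simultaneously for all $t$-spanners of $\Z_n$.
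\end{coro}

\begin{proof}
By the form \eqref{eq:edge} of Theorem~\ref{th:edge}, the expected number of edges longer than
$a \ell_n$ is at most $C n^2 \exp(-c a^d)$. This gives the upper bound.

For the lower bound, take the cells from Step~1 of the proof of Lemma~\ref{le:bridge} and dilate
them by $b := c (\log n)^{1/d}$. Since $b \ell_n \to 0$, a fixed cube in $\Omega$ of $\ka$-measure at
most $1/2$ contains at least $c' n/b^d$ disjoint cells. For Poisson input and small $c$, they are
good independently, each with probability at least $n^{-1/2}$. Hence some cell is good with probability
tending to one. By Lemma~\ref{le:binom}, the same is true for $\X_n$. A good cell contains a
mandatory pair of length at least $2 b \ell_n$.
\end{proof}

\section{Proofs of the results}

\subsection{Proof of the estimates on edge probabilities (Theorems~\ref{th:edge} and \ref{th:order})}

We begin with a deterministic criterion for rejection. The case $k = 1$ is the bridging
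observation of \cite{ABBB}.

\begin{lemm}\label{le:crit}
Let $\Y$ be finite, let $x, y \in \Y$, and let $\{u_1,v_1\}, \ldots, \{u_k,v_k\}$, $k \ge 1$, be mandatory
pairs of $\Y$ which are shorter than $|x-y|$. Put $v_0 := x$ and $u_{k+1} := y$. If
\begin{equation}\label{eq:cost}
 t \sum_{i=0}^k |v_i - u_{i+1}| + \sum_{i=1}^k |u_i - v_i| \le t|x-y| ,
\end{equation}
then $\{x,y\} \notin G_t(\Y)$.
\end{lemm}

\begin{proof}
By \eqref{eq:cost}, $|v_i - u_{i+1}| < |x-y|$ for each $i$. Join $v_i$ to $u_{i+1}$ in $G_t(\Y)$ by a path of
length at most $t|v_i - u_{i+1}|$ with no edge longer than $|v_i - u_{i+1}|$. Together with the
mandatory pairs, these paths form a walk from $x$ to $y$ of length at most $t|x-y|$, and all its edges
are shorter than $|x-y|$.
\end{proof}

The following standard comparison transfers small probabilities from Poisson to binomial input.

\begin{lemm}\label{le:binom}
If $T \subseteq \Omega$ and $q := \int_T \ka \le 1/2$, then the law of $\X_m \cap T$ has a density with
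respect to the law of $\Po_m \cap T$ which is bounded by a universal constant.
\end{lemm}

\begin{proof}
The process $\X_m$ is $\Po_m$ conditioned on having $m$ points. Hence the density at a configuration
of $j$ points is $\P(N' = m-j)/\P(N = m)$, where $N'$ and $N$ are Poisson with means $m(1-q) \ge m/2$
and $m$. By Stirling's formula, the numerator is $O(m^{-1/2})$ and the denominator is of order $m^{-1/2}$.
\end{proof}

The next lemma contains the main estimate. It rules out all edges leaving $x$ in a given direction
beyond a given distance, whatever the configuration is farther away.

\begin{lemm}\label{le:bridge}
There are constants $a_0$ and $c_0$ with the following property. Let $\Z$ be $\Po_n$ or $\X_m$ with
$n/2 \le m \le n$. Let $x, z \in \Omega$ and $r := |x-z| \ge a_0 \ell$. Then there is an event
$\mathcal B(x,z)$, determined by $\Z \cap B_r(x)$, such that
$$
 \P\bigl( \mathcal B(x,z) \bigr) \ge 1 - C \exp\bigl( -c \, (r/\ell)^d \bigr) ,
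$$
and on which the following holds. If $\Y$ is a finite variant of $\Z \cup \{x\}$ in $B_r(x)$, and if
$y \in \Y$ is such that the segment $[x,y]$ passes within distance $c_0 \eps r$ of $z$, then
$\{x,y\} \notin G_t(\Y)$.
\end{lemm}

\begin{proof}
Put $t_0 := 1 + \eps_0$, $\eta := (6t_0)^{-1/2}$, $a := r/\ell$ and $e := (z-x)/r$. All cylinders below
have axes parallel to $e$.

\medskip
\textit{Step~1: cells.} A \emph{cell} is a cylinder of length $2K\ell$ and radius $K\ell\sqrt\eps$, where
$K \ge 3$ is a constant. Measure the $e$-coordinate from the center of the cell. Let $U$ and $V$ be the
sets of points within distance $\eta\ell\sqrt\eps$ of its axis whose $e$-coordinates lie in
$[-2\ell,-\ell]$ and in $[\ell,2\ell]$, respectively. For $u \in U$ and $v \in V$, we have
$2\ell \le |u-v| \le C\ell$. By \eqref{eq:shape}, we can therefore choose $K = K(\eps_0)$ so that $E(u,v)$
is always contained in the cell.

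Call the cell \emph{good} for a configuration if it contains exactly two of its points, one in $U$
and one in $V$. These two points then form a mandatory pair. Since $\ell (\ell\sqrt\eps)^{d-1} = 1/n$,
the volumes of $U$, $V$ and the cell are constant multiples of $1/n$. Hence there is a constant
$p > 0$, such that every cell contained in $\Omega$ is good for $\Po_m$ with probability at least $p$,
whenever $n/2 \le m \le n$. Put $c_1 := p/(16K)$.

\medskip
\textit{Step~2: rows of cells.} Fix a ball $B_{\rho_0}(o) \subseteq \Omega$ and let $D$ be the diameter of
$\Omega$. Let $\delta > 0$ be a constant with $\delta\sqrt{\eps_0} \le 1/4$ and $8t_0\delta^2 \le c_1$, and put
$\theta := \delta\sqrt\eps \, r/D$. By convexity, $\Omega$ contains the set
$(1-\theta)[x,z] + \theta B_{\rho_0}(o)$. Every point of this set is within distance
$\theta D = \delta\sqrt\eps \, r \le r/4$ of $[x,z]$. Let $T$ be its part on which the $e$-coordinate,
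now measured from $x$, lies in $[r/4,3r/4]$. Then $T$ is a cylinder of length $r/2$ and radius
$\theta\rho_0 = (\delta\rho_0/D) \, a \, \ell\sqrt\eps$, and $T \subset B_r(x)$. Decreasing $\delta$, we may assume
that $\int_T \ka \le 1/2$.

If $a \ge a_0$ and $a_0$ is large enough, we can place at least $c \, a^{d-1}$ disjoint \emph{rows} in $T$,
each consisting of $N := \lfloor a/(4K) \rfloor \ge a/(8K)$ consecutive cells with a common axis. Let
$\mathcal B(x,z)$ be the event that a fraction at least $3p/4$ of all these cells is good for $\Z$. The
probability bound follows from Hoeffding's inequality and Lemma~\ref{le:binom}.

On $\mathcal B(x,z)$, at most seven of the good cells fail to be good for $\Y$. For large $a_0$, some row
therefore has $k \ge pN/2$ cells which are good for $\Y$. Note that $k\ell \ge c_1 r$. Let
$\{u_1,v_1\}, \ldots, \{u_k,v_k\}$ be their mandatory pairs, listed in the direction of $e$.

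\medskip
\textit{Step~3: the cost of following a row.} Let $x_-$ and $x_+$ be the ends of the axis of the row,
and consider the polygonal line $x, x_-, u_1, v_1, \ldots, u_k, v_k, x_+, z$. A step which advances by
$s > 0$ in the direction $e$ and by $b$ across it has length at most $s + b^2/(2s)$. The first and the
last step have $s \ge r/4$ and $b \le \delta\sqrt\eps \, r$. The remaining $2k+1 \le 3k$ steps have $s \ge \ell$
and $b \le 2\eta\ell\sqrt\eps$. So the line has length at most $r + 4\delta^2\eps r + 6k\eta^2\eps\ell$, and
omitting $x_-$ and $x_+$ does not make it longer.

Denote by $Q(y)$ the left-hand side of \eqref{eq:cost}, regarded as a function of the last point. It
equals $t$ times the length of the line minus $\eps \sum_i |u_i - v_i|$. Thus
$$
 Q(z) \le t \bigl( r + 4\delta^2\eps r + 6k\eta^2\eps\ell \bigr) - 2k\eps\ell
  \le tr + \tfrac12 c_1 \eps r - k\eps\ell \le tr - \tfrac12 c_1 \eps r .
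$$
Put $c_0 := c_1/(4t_0)$ and suppose that $z' \in [x,y]$ satisfies $|z-z'| \le c_0\eps r$. Since
$r \le |x-z'| + |z-z'|$, we get
$$
 Q(y) \le Q(z) + t|z-z'| + t|z'-y| \le t|x-y| + 2t|z-z'| - \tfrac12 c_1\eps r \le t|x-y| .
$$
Finally, $|u_i - v_i| \le C\ell < r/2 \le |x-y|$ if $a_0$ is large. Lemma~\ref{le:crit} completes the proof.
\end{proof}

\begin{rem}\label{re:hom}
The lemma also holds for $\Z = \Ho_\tau$, with $n = 1$, $\Omega = \R^d$ and constants depending on $\tau$.
In Step~2, take $T$ to be the cylinder of radius $\delta\sqrt\eps \, r$ around the middle half of $[x,z]$.
\end{rem}

\begin{proof}[Proof of Theorems~\ref{th:edge} and \ref{th:order}]
Take $z = y$ in Lemma~\ref{le:bridge}. For $\Z$ as in that lemma and any $A$ with $\#A \le 2$, we obtain
\begin{equation}\label{eq:edge}
 \P\bigl( \{x,y\} \in G_t(\Z \cup \{x,y\} \cup A) \bigr) \le C \exp\bigl( -c \, (|x-y|/\ell)^d \bigr) ,
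\end{equation}
where the case $|x-y| < a_0\ell$ is covered by increasing $C$. This contains Theorem~\ref{th:edge}.

Put $(\Z,n_2) := (\Po_n,n^2)$ for Poisson input and $(\Z,n_2) := (\X_{n-2},n(n-1))$ for binomial input.
By the Mecke formula or by exchangeability, respectively,
\begin{equation}\label{eq:Mecke}
 \E L_\alpha(\Z_n) = \frac{n_2}{2} \iint |x-y|^\alpha \,
  \P\bigl( \{x,y\} \in G_t(\Z \cup \{x,y\}) \bigr) \ka(x)\ka(y) \, dx \, dy ,
\end{equation}
and similarly for $M_\alpha$. For $n \ge 4$, the upper bound in Theorem~\ref{th:order} follows from
\eqref{eq:edge} and the boundedness of $\Omega$. For $n < 4$ it is trivial, because then $\ell \ge c$.
For the lower bound, restrict the integral to $|x-y| \le c \min\{\ell,1\}$. If $c$ is small, then by
\eqref{eq:vol} the expected number of points of $\Z$ in $E(x,y)$ is at most $1/2$, so that the pair is
mandatory with probability at least $1/2$.
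\end{proof}

\subsection{Descending chains}

A \emph{chain} in a set $\Y$ is a sequence $f_0, f_1, \ldots$ of pairs of points of $\Y$ with
$f_{i+1} \subset E(f_i)$ and $|f_{i+1}| < |f_i|$. The \emph{dependence set} of $f_0$ consists of all pairs
occurring in chains which start from $f_0$. The decision on a pair $f$ involves only the shorter pairs
in $E(f)$. By induction on the length, the decision on $f_0$ therefore does not change if $\Y$ is
modified outside the ellipsoids of the pairs in its dependence set.

\begin{lemm}\label{le:chain}
Let $\Z$ be a Poisson or binomial process with intensity bounded by $\lambda$. Take $x \in \R^d$,
$\rho > 0$ and an integer $k \ge 1$, and put $r := (k+7)(t+1)\rho$. There is an event
$\mathcal C(x,\rho,k)$, determined by $\Z \cap B_r(x)$, such that
$$
 \P\bigl( \mathcal C(x,\rho,k) \bigr) \ge 1 - \frac{(C\lambda^2\rho^{2d})^k}{k!} ,
$$
and on which the following holds. If $\Y$ is a variant of $\Z \cup \{x\}$ in $B_r(x)$, and if $f$ is in the
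dependence set of a pair $\{x,y\} \subseteq \Y$ with $|x-y| \le \rho$, then $E(f) \subseteq B_r(x)$.
\end{lemm}

\begin{proof}
Let $\mathcal C(x,\rho,k)$ be the event that there are no distinct points
$u_1, v_1, \ldots, u_k, v_k \in \Z \cap B_r(x)$ with
\begin{equation}\label{eq:seq}
 \rho \ge |u_1 - v_1| > \cdots > |u_k - v_k| , \qquad |u_j - u_{j-1}| \le 8(t+1)\rho \quad (1 \le j \le k) ,
\end{equation}
where $u_0 := x$. To bound the expected number of such sequences, integrate over the differences
$u_j - u_{j-1}$ and $v_j - u_j$. Each ranges over a ball of radius at most $C\rho$, and the ordering of the
lengths gives the factor $1/k!$. This proves the probability bound.

Now take a finite chain in $\Y$ from $\{x,y\}$ to $f$. We extract disjoint pairs from it. Let
$e_0 := \{x,y\}$. Given $e_j$, find the last pair $f'$ of the chain which shares a point with $e_j$. If
$f' = f$, stop. Otherwise let $e_{j+1}$ be the successor of $f'$. The pairs $e_j$ are disjoint and their
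lengths decrease. The ellipsoid $E(f')$ has diameter at most $t\rho$ and contains a point of $e_j$. Hence
all its points, including those of $e_{j+1}$, are within distance $(t+1)\rho$ of both points of $e_j$.

If the extraction stops at some $j \le k+6$, it follows that $E(f) \subseteq B_r(x)$. Otherwise
$e_1, \ldots, e_{k+7}$ lie in $B_r(x)$, and none of them contains $x$. At most seven of them contain a
point outside $\Z$. Deleting those leaves a sequence as in \eqref{eq:seq}, which is impossible on
$\mathcal C(x,\rho,k)$.
\end{proof}

We turn to the $\eps$-greedy rule of Subsection~\ref{ssc:LLN}. Chains and dependence sets are defined as
above, with $|\cdot|$ replaced by $\|\cdot\|_\eps$ and $E(p,q)$ by the set $E_\eps(p,q)$ which consists of $p$,
$q$ and all $z$ such that the path $p, z, q$ is $\eps$-admissible. Deleting an inner vertex does not
increase the excess, so every $\eps$-admissible path from $p$ to $q$ has its vertices in $E_\eps(p,q)$. For
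$p = (s_1,h_1)$ and $q = (s_2,h_2)$ with $s_1 < s_2$, a direct calculation gives
\begin{equation}\label{eq:E0}
 E_0(p,q) = \bigl\{ (s,h) : s_1 \le s \le s_2 , \ |h - \bar h(s)|^2 \le 2(s-s_1)(s_2-s) \bigr\} ,
\end{equation}
where $\bar h$ is the affine function with $\bar h(s_i) = h_i$. By \eqref{eq:vol} and \eqref{eq:E0},
$\vol E_\eps(f_a) = \nu(\eps) a^d$ for all $\eps \ge 0$.

\begin{lemm}\label{le:limit}
Let $\eps \ge 0$, $a > 0$, $\tau > 0$ and $\X := \Ho_\tau \cup f_a$. Almost surely, the following holds.
\begin{enumerate}
\item[$(1)$] The dependence set of $f_a$ in $\X$ under the $\eps$-greedy rule is finite.
\item[$(2)$] There are $K < \infty$ and $\delta > 0$ with the following property. If $\eps' > 0$,
$|\eps' - \eps| < \delta$, and $\Y$ is a finite set which agrees with $\X$ on $B_K(0)$, then the $\eps'$-greedy
rule on $\Y$ takes the same decision on $f_a$ as the $\eps$-greedy rule on $\X$.
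\end{enumerate}
\end{lemm}

\begin{proof}
\textit{(1)}: For $\eps > 0$, a linear map turns $\|\cdot\|_\eps$ into the Euclidean norm and $\Ho_\tau$ into
another homogeneous Poisson process. Almost surely, the event $\mathcal C(0,a,k)$ of Lemma~\ref{le:chain}
then occurs for some $k$, so that the dependence set is bounded and hence finite.

Let $\eps = 0$. By \eqref{eq:E0}, the intervals spanned by the $s$-coordinates of the pairs of a chain
are nested. Each step replaces the left point, the right point or both by points of $\Ho_\tau$ whose
$s$-coordinates lie strictly inside the current interval. In particular, these points have not been
used before. For a chain with $k$ steps, there are $3^k$ patterns of replacements. Consider one with
$i$ new left points and $j$ new right points, so that $k \le i+j \le 2k$. Given its $s$-coordinate and the
previous pair, a new point ranges over a set of $(d-1)$-volume at most $\omega_{d-1}a^{d-1}$. The
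$s$-coordinates of the left points increase and those of the right points decrease within $(0,a)$. By
the Mecke formula, the expected number of chains with this pattern is at most
$$
 \frac{(\tau\omega_{d-1}a^d)^{i+j}}{i! \, j!} \le \frac{(1 + \tau\omega_{d-1}a^d)^{2k}}{\lceil k/2 \rceil !} .
$$
Even after multiplication by $3^k$, this tends to zero. So the number of steps is almost surely bounded.
Since each pair has finitely many successors, the dependence set is finite.

\medskip
\textit{(2)}: Almost surely there are no ties in $\X$: the $s$-coordinates are distinct, distinct pairs
have distinct $\|\cdot\|_\eps$-lengths, and no simple path with at least three vertices satisfies the
admissibility condition with equality. Indeed, each possible tie involves a point of $\Ho_\tau$, and
when the other points are fixed, it confines that point to the zero set of a piecewise analytic
function which is nowhere locally zero.

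Let $\mathcal D$ be the dependence set. By \eqref{eq:shape}, applied in the coordinates $(s,\sqrt{\eps'}h)$, and by
\eqref{eq:E0}, the sets $E_{\eps'}(f)$ with $f \in \mathcal D$ and $0 \le \eps' \le \eps+1$ all lie in one ball
$B_K(0)$. This ball contains finitely many points of $\X$. Lengths and excesses are continuous in
$\eps' \ge 0$, the latter with values in $[0,\infty]$. As there are no ties, the order of the pairs and the
admissibility of the simple paths in $\X \cap B_K(0)$ are the same for $\eps'$ as for $\eps$, provided that
$|\eps' - \eps|$ is small. Paths with three vertices show that $\Y \cap E_{\eps'}(f) = \X \cap E_\eps(f)$ for
$f \in \mathcal D$. By induction on the length, the two rules take the same decision on every $f \in \mathcal D$.
\end{proof}

\subsection{Proof of the laws of large numbers (Theorem~\ref{th:LLN})}

Choose $\eps_0 \ge \sup_n \eps_n$. The $\eps$-greedy rule commutes with dilations, so it accepts $f_a$ in
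$\Ho_\tau \cup f_a$ with probability $\pi_\eps(\tau^{1/d}a)$.

\medskip
\textit{Step~1: the mean.} Substituting $y = x + \ell_n w$ in \eqref{eq:Mecke}, we get
\begin{equation}\label{eq:mean}
 \frac{\E L_\alpha(\Z_n)}{n^2\ell_n^{d+\alpha}} = \frac{n_2}{2n^2} \int_\Omega \int_{\R^d}
  |w|^\alpha \, p_n(x,w) \, \ka(x) \, \ka(x + \ell_n w) \, dw \, dx ,
\end{equation}
where $p_n(x,w)$ is the probability that $\{x, x + \ell_n w\}$ is accepted. Fix $x$ in the interior of
$\Omega$ and $w \ne 0$. Identify $w^\perp$ with $\R^{d-1}$ and put
$$
 \Psi_n(s,h) := x + \ell_n s \, \frac{w}{|w|} + \ell_n\sqrt{\eps_n} \, h .
$$
Then $|\Psi_n(p) - \Psi_n(q)| = \ell_n \|p-q\|_{\eps_n}$. Hence $p_n(x,w)$ is the probability that the
$\eps_n$-greedy rule accepts $f_{|w|}$ in $\Psi_n^{-1}(\Z) \cup f_{|w|}$. The Jacobian of $\Psi_n$ is $1/n$, and
$\Psi_n$ shrinks every bounded set to $x$. Therefore $\Psi_n^{-1}(\Z)$ converges to $\Ho_{\ka(x)}$ in total
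variation on every bounded set. In Lemma~\ref{le:limit}~(2), deterministic $K$ and $\delta$ can be chosen
which work with probability arbitrarily close to one. It follows that
\begin{equation}\label{eq:pn}
 p_n(x,w) \to \pi_\eps\bigl( \ka(x)^{1/d}|w| \bigr) .
\end{equation}
By \eqref{eq:edge}, $p_n(x,w) \le C\exp(-c|w|^d)$ wherever the integrand in \eqref{eq:mean} is non-zero.
By dominated convergence and polar coordinates, \eqref{eq:mean} tends to
$g_\alpha(\eps) \int_\Omega \ka^{1-\alpha/d}$.

\medskip
\textit{Step~2: the second moment.} Expand $L_\alpha(\Z_n)^2$ as a sum over ordered pairs of edges. By
\eqref{eq:edge}, identical edges contribute $O(n^2\ell_n^{d+2\alpha})$ to the expectation. The probability
that two given pairs are both accepted is at most the geometric mean of the two bounds
\eqref{eq:edge}, so edges with one common point contribute $O(n^3\ell_n^{2d+2\alpha})$. Since
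$n\ell_n^d \ge c$, both terms are $O(1/n)$ after division by $(n^2\ell_n^{d+\alpha})^2$.

The normalized contribution of disjoint edges is an integral over $(x,w,x',w')$ analogous to
\eqref{eq:mean}. In it, the probability that both pairs are accepted is at most
$C\exp(-c(|w|^d + |w'|^d))$. For distinct interior points $x$ and $x'$, the two rescaled processes
converge jointly, in total variation on bounded sets, to independent Poisson processes, and each
pair leaves every bounded set in the coordinates of the other. As in Step~1, the probability converges
to the product of the two limits \eqref{eq:pn}. So the normalized second moment converges to the square
of the limit of the mean, which proves convergence in $L^2$.

The same argument applies to $M_\alpha$, with $\pi_\eps(a)$ replaced by the probability
$\exp(-\nu(\eps)a^d)$ that $\Ho_1$ misses $E_\eps(f_a)$. This turns $g_\alpha$ into $\underline g_\alpha$, and it also
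shows that $g_\alpha \ge \underline g_\alpha$.

\medskip
\textit{Step~3: continuity.} Applying \eqref{eq:pn} to the uniform density on the unit cube, we find that
$\pi_\eps(a) \le C\exp(-ca^d)$, uniformly in $\eps \in [0,\eps_0]$. By Lemma~\ref{le:limit}, $\pi_\eps(a)$ is
continuous in $\eps$ for each $a$. By dominated convergence, $g_\alpha$ is finite and continuous on
$[0,\eps_0]$, and $\eps_0$ is arbitrary. \qed

\subsection{Proof of normal approximation and moderate deviations}

From now on, $t$ is fixed. Consider the score
$$
 \xi(x,\X) := \frac12 \sum_{y \,:\, \{x,y\} \in G_t(\X)} |x-y|^\alpha .
$$
Since the greedy spanner commutes with dilations, $H_n = n^{\alpha/d}L_\alpha$.

\begin{prop}\label{pr:stab}
The score $\xi$ satisfies Assumption $\mathrm S(2 + 1/d, \, 1 + \alpha/d)$.
\end{prop}

\begin{proof}
Fix $x \in \Omega$. For an integer $j \ge j_0$, put $\rho := jn^{-1/d}$, where the constant $j_0$ is so large
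that $\rho \ge a_0\ell$. Choose, measurably in $x$, a set $F_j$ of at most $C$ points of
$\Omega \cap \partial B_\rho(x)$, such that every point of $\Omega \cap \partial B_\rho(x)$ is within distance
$c_0\eps\rho$ of $F_j$. Put $k := \lceil C_1 j^{2d} \rceil$ and
$$
 r_j := (k+7)(t+1)\rho \le C j^{2d+1} n^{-1/d} , \qquad
 \mathcal E_j := \mathcal C(x,\rho,k) \cap \bigcap_{z \in F_j} \mathcal B(x,z) .
$$
For large $C_1$, Lemmas~\ref{le:bridge} and \ref{le:chain} give $\P(\mathcal E_j) \ge 1 - C\exp(-cj^d)$.

Suppose that $\mathcal E_j$ occurs, and let $\Y \subset \Omega$ be a finite variant of $\Z \cup \{x\}$ in
$B_{r_j}(x)$. Then $\Y' := \Y \cap B_{r_j}(x)$ is a variant as well. If $y \in \Y$ and $|x-y| \ge \rho$, then by
convexity $[x,y]$ meets $\Omega \cap \partial B_\rho(x)$. By Lemma~\ref{le:bridge}, $\{x,y\}$ is an edge of
neither $G_t(\Y)$ nor $G_t(\Y')$. If $|x-y| < \rho$, then by Lemma~\ref{le:chain} the decision on $\{x,y\}$ is
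the same in $\Y$ and in $\Y'$. Hence $\xi_n(x,\Y) = \xi_n(x,\Y')$.

Each $\mathcal E_j$ is a condition on the configuration. We may therefore define $R_n(x,\cdot)$ to be $r_j$
for the least $j$ for which that condition holds. This is a radius of stabilization, and
$$
 \P\bigl( n^{1/d}R_n(x,\Z) > Cj^{2d+1} \bigr) \le C\exp(-cj^d) .
$$
Furthermore, on $\mathcal E_j$ we have $\xi_n(x,\Z \cup A) \le j^\alpha \bigl( \#(\Z \cap B_\rho(x)) + 7 \bigr)$. By
Chernoff's bound, it follows that
$$
 \P\bigl( \xi_n(x,\Z \cup A) > Cj^{d+\alpha} \bigr) \le C\exp(-cj^d) .
$$
These are the required tail bounds. For $\Ho_\tau$, the argument is the same by Remark~\ref{re:hom},
choosing $F_j$ so that $F_j - x$ does not depend on $x$.
\end{proof}

The remaining ingredient is proved in the next subsection.

\begin{prop}\label{pr:var}
We have $\liminf_{n \to \infty} n^{-1} \Var H_n(\X_n) > 0$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{th:CLT} and \ref{th:MD}]
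Proposition~\ref{pr:var} is the variance bound for $\X_n$. The bound for $\Po_n$ follows from it, because
$\Var L_\alpha(\Po_n) \ge \E \Var( L_\alpha(\Po_n) \mid \#\Po_n )$. By Proposition~\ref{pr:stab}, all results of
Subsection~\ref{ssc:known} apply, and \eqref{eq:BE} completes the proof of Theorem~\ref{th:CLT}.

As $\xi$ is homogeneous of degree $\alpha$, we have $V(\tau) = \tau^{-2\alpha/d}V(1)$. So \eqref{eq:Var} gives
the limit of the variance with $\sigma^2 := V(1)$, which is positive by the variance bound. Finally,
\eqref{eq:Cramer} holds with $\gamma = 1 + (1 + \alpha/d) + (2d+1)$.
\end{proof}

\subsection{Proof of non-degeneracy of the variance}

To prove Proposition~\ref{pr:var}, we show that $H_n(\X_n)$ is correlated with the number of very close
pairs. The reason is that two very close points act on the spanner like a single point.

\medskip
\textit{Step~1: the cost of adding points.} For $A \subset B_1(0)$ with $\#A \le 2$, put
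$$
 \Delta(\Z,A) := \sum_{y \in A} \xi(y,\Z \cup A) + \sum_{y \in \Z} \bigl( \xi(y,\Z \cup A) - \xi(y,\Z) \bigr) .
$$
For finite $\Z$, this is $L_\alpha(\Z \cup A) - L_\alpha(\Z)$. We take either $\Z = \Ho_\tau$ or
$\Z = \Z_{n,x} := n^{1/d}(\X_{n-2} - x)$, where in the latter case $x \in \Omega$ and $x + n^{-1/d}A \subset \Omega$.

The term of a point $y \in \Z$ vanishes unless its rescaled radius of stabilization is at least $|y| - 1$.
Let $\Delta_{K,K'}$ be obtained from $\Delta$ by keeping only the terms with $|y| \le K$ and replacing $\Z$ by
$\Z \cap B_{K'}(0)$ in them, where $K' > K > 1$. By Proposition~\ref{pr:stab}, the Mecke formula and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:trunc}
 \E |\Delta(\Z,A) - \Delta_{K,K'}(\Z,A)| \le C \int_{|y| > K} e^{-c|y|^{1/3}} dy + C K^d e^{-c(K'-K)^{1/3}} ,
\end{equation}
uniformly in $n$, $x$ and $A$. In the same way, $\E|\Delta(\Z,A)| \le C$. The quantity $\Delta_{K,K'}$ depends
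only on $\Z \cap B_{K'}(0)$ and is bounded by a polynomial in the number of points there. Hence, for $x$
in the interior of $\Omega$, local convergence in total variation and uniform integrability give
\begin{equation}\label{eq:delta}
 \E\Delta(\Z_{n,x},A) \to \E\Delta(\Ho_{\ka(x)},A) .
\end{equation}
Put $\delta(A) := \int_\Omega \E\Delta(\Ho_{\ka(x)},A) \, \ka(x) \, dx$.

\medskip
\textit{Step~2: two close points.} We claim that
\begin{equation}\label{eq:close}
 \lim_{w \to 0} \delta(\{0,w\}) = \delta(\{0\}) + \1(\alpha = 0) .
\end{equation}
Let $\Y := \Ho_\tau \cap B_{K'}(0)$ and let $w \to 0$ along a given sequence. Almost surely, there are no ties
in $\Y \cup \{0\}$, and no point of $\Y$ is equidistant from $0$ and a term of the sequence. Compare the greedy
algorithm on $\Y \cup \{0,w\}$ with that on $\Y \cup \{0\}$ for small $w$. The pair $\{0,w\}$ comes first and is
accepted. For $y \in \Y$, the pairs $\{0,y\}$ and $\{w,y\}$ come one after the other, at the place of $\{0,y\}$
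in the old order. All lengths being compared change by $O(|w|)$, and the old comparisons are strict.

By induction along the order, each pair within $\Y$ keeps its decision, and the shorter of $\{0,y\}$ and
$\{w,y\}$ receives the old decision on $\{0,y\}$. The longer one is rejected, since the path serving the
shorter one has stretch strictly below $t$ in the limit and can be extended by $\{0,w\}$. Therefore
$\Delta_{K,K'}(\Ho_\tau,\{0,w\}) \to \Delta_{K,K'}(\Ho_\tau,\{0\}) + \1(\alpha = 0)$ almost surely. Dominated
convergence and \eqref{eq:trunc} yield \eqref{eq:close}.

\medskip
\textit{Step~3: one point.} Let $\mu_m := \E L_\alpha(\X_m)$. Integrating \eqref{eq:delta} for $A = \{0\}$, we obtain
\begin{equation}\label{eq:incr}
 m^{\alpha/d}(\mu_m - \mu_{m-1}) \to \delta(\{0\}) .
\end{equation}
Summation gives $\delta(\{0\}) = (1 - \alpha/d) \lim_m m^{\alpha/d-1}\mu_m$, which is positive by
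Theorem~\ref{th:LLN}.

If $\alpha = 0$, we even have $\delta(\{0\}) > 1$. To see this, fix an integer $q > t+3$. Suppose that $q$ sample
points form an almost regular $q$-gon and that all other points are farther from them than the diameter of
the polygon. The sides are then shorter than all other pairs involving its vertices. The first $q-1$
sides are accepted because they join different components, and the last one because $q - 1 > t$. The
expected number of disjoint polygons of this kind, with sides of order $m^{-1/d}$, is at least $cm$. A
connected graph on $m$ vertices with $j$ disjoint cycles has at least $m - 1 + j$ edges, so that
$\mu_m \ge (1+c)m - 1$ for large $m$. In all cases, we conclude that
\begin{equation}\label{eq:ne}
 \delta(\{0\}) \ne \1(\alpha = 0) .
\end{equation}

\medskip
\textit{Step~4: the covariance.} Write $\X_n = \{X_1,\ldots,X_n\}$, fix $b \in (0,1]$ and put
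$$
 S_n := \sum_{i \ne j} \frac{\1\bigl( |X_i - X_j| \le bn^{-1/d} \bigr)}{\ka(X_j)} .
$$
Summands with disjoint indices are independent. Those with one common index contribute
$O(n^3 \cdot n^{-2})$ to the variance, and those with two contribute $O(n^2 \cdot n^{-1})$. Thus $\Var S_n \le Cn$.
On the other hand, conditioning on $X_i = x$ and $X_j = x + n^{-1/d}w$ gives
$$
 \frac{\Cov(H_n(\X_n),S_n)}{n-1} = \int_\Omega \int_{\substack{|w| \le b \\ x + n^{-1/d}w \in \Omega}}
  \Bigl( \E\Delta(\Z_{n,x},\{0,w\}) - n^{\alpha/d}(\mu_n - \mu_{n-2}) \Bigr) dw \, \ka(x) \, dx .
$$
By \eqref{eq:delta}, \eqref{eq:incr} and bounded convergence, this tends to
$$
 \int_{|w| \le b} \bigl( \delta(\{0,w\}) - 2\delta(\{0\}) \bigr) dw .
$$
By \eqref{eq:close} and \eqref{eq:ne}, the integrand has a non-zero limit as $w \to 0$, so the integral is
non-zero for small $b$. For such $b$ and all large $n$,
$$
 \Var H_n(\X_n) \ge \frac{\Cov(H_n(\X_n),S_n)^2}{\Var S_n} \ge cn .
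$$
This proves Proposition~\ref{pr:var}. \qed

\end{document}
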